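\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Positive-Energy Representations of the BMS Group in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{theoremnonum}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{propn}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\Sch}[1]{\mathrm{S}[#1]}
\newcommand{\Pair}[2]{\langle #1, #2 \rangle}
\newcommand{\Mean}[1]{\langle #1 \rangle}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
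\maketitle

\begin{abstract}
The BMS group in three dimensions is the semidirect product of the diffeomorphism group of the circle with its Lie algebra.
Barnich and Oblak proposed that its irreducible unitary representations be obtained by induction from Virasoro coadjoint orbits, and so labelled by mass and spin, provided that the orbits carry quasi-invariant measures.
We settle the existence and the completeness of this construction whenever the supertranslation central charge is non-zero.
No orbit, smooth or distributional, carries such a measure.
However, every irreducible representation of positive energy is concentrated on a single orbit of the group of diffeomorphisms of Sobolev class $H^2$.
We list these orbits, determine the energy spectrum, and construct irreducible representations on each of them.
For any fixed mass and spin there is a continuum of inequivalent ones.
\end{abstract}

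\section{Overview}
Let $G$ denote the group of smooth maps $f : \R \to \R$ with $f' > 0$ and $f(x+2\pi) = f(x) + 2\pi$, and let $\A$ denote the additive group of smooth real $2\pi$-periodic functions, regarded as vector fields on the circle.
The semidirect product $G \ltimes \A$ is the simply connected \textit{BMS group} in three dimensions.
Its central extension has Lie algebra $\mathrm{Vir} \otimes \R[t]/t^2\R[t]$, and so a representation has two central charges, $c_1$ and $c_2$.
Asymptotically flat Einstein gravity has $c_1 = 0$ and $c_2 > 0$ \cite{BC}.
We write $c = c_2$.

A \textit{supermomentum} is a periodic distribution $p \in \A'$.
The group $G$ acts on supermomenta by the coadjoint action of the Virasoro group at central charge $c$,
\begin{equation}\label{Action}
f^{-1} \cdot p = (f')^2 \, p \circ f - \frac{c}{12} \Sch{f}, \qquad
\Sch{f} = \Bigl(\frac{f''}{f'}\Bigr)' - \frac12 \Bigl(\frac{f''}{f'}\Bigr)^2.
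\end{equation}
The restriction to $\A$ of a unitary representation is described by a spectral measure on $\A'$ (see Section \ref{SetupSection}).
The generator $P$ of the constant vector fields in $\A$ is the \textit{Hamiltonian}, and the representation has \textit{positive energy} if $P$ is bounded below.

Barnich and Oblak \cite{BO} proposed to construct and classify the irreducible representations as Wigner did for the Poincar\'e group, by induction from the $G$-orbits of supermomenta.
The construction needs a quasi-invariant measure on each orbit, and its existence is left as an assumption.
It must therefore be decided whether these measures exist, whether every representation of positive energy belongs to an orbit, and whether the orbit and the spin determine the representation.
In this paper we answer all three questions.

Let $G^k \supset G$ denote the group of diffeomorphisms of Sobolev class $H^k$.
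The group $G^2$ acts on $H^{-1}$ by (\ref{Action}).
Write $\delta$ for the evaluation functional at $0$, and let
\begin{equation}\label{Orbits}
\Orb_M = G^2 \cdot \Bigl(M - \frac{c}{24}\Bigr) \quad (M \geqslant 0), \qquad
\Orb_* = G^2 \cdot \Bigl(\delta - \frac{c}{24}\Bigr).
\end{equation}
We call $M$ the \textit{mass} of $\Orb_M$, and assign mass $0$ to $\Orb_*$.
Our results are summarized as follows.

\begin{theoremnonum}
Fix central charges $c_1 \in \R$ and $c \ne 0$.
\begin{enumerate}
\item No $G$-orbit in $\A'$ carries a non-zero $\sigma$-finite quasi-invariant measure.
In any unitary representation, every $G$-orbit has spectral measure zero, and so does the set of all smooth supermomenta.
\item Representations of positive energy exist if and only if $c > 0$.
An irreducible one is concentrated on exactly one of the sets (\ref{Orbits}).
If $M$ is the mass of that set, then $P$ has purely absolutely continuous spectrum $[M - c/24, \infty)$.
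\item For every smooth supermomentum $p$, spin $s \in \R$ and integer $k \geqslant 4$, there are irreducible representations $\pi_{p,s,\omega}$, $\omega \in \{0,1\}^\N$, concentrated on $G^k \cdot p$.
For fixed $p$, $s$ and $k$, two of them are equivalent if and only if the sequences $\omega$ differ in only finitely many places.
If $c>0$, each of the sets (\ref{Orbits}) supports such a family, and these families have positive energy.
\end{enumerate}
\end{theoremnonum}

Part 1 is proved in Section \ref{ThinSection}, by comparing metric entropies.
Parts 2 and 3 are proved in Section \ref{RepSection}.
They rest on the study of Hill operators with distributional potentials in Section \ref{EnergySection}, and on the ergodic measures constructed in Section \ref{MeasureSection}.

Measures on the orbits are assumed in the character computations of \cite{OblakChar} and in \cite{CGOR}, and their existence is discussed in \cite{OblakThesis}.
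The recent paper \cite{Melas} works instead with a formal induced model that has no unitary structure.
When the stabilizer in the diffeomorphism group of the circle is compact, the non-existence of a measure on the orbit can be deduced from the converse to Haar's theorem, due to Weil and Mackey \cite{Mackey}.
Our argument begins as theirs does, but makes no assumption on the stabilizer.
For the four-dimensional BMS group with square-integrable supertranslations, Piard proved that induction gives all irreducible representations \cite{Piard} (see also \cite{BHMP}).

The smooth orbits on which the classical energy is bounded below were determined in \cite{Witten}, \cite{BFP}, and were applied to gravity in \cite{BOEnergy}.
Section \ref{EnergySection} extends that result to all distributions, which by part 1 cannot be avoided in the quantum theory.
Measures on groups of finitely differentiable diffeomorphisms that are quasi-invariant under smoother ones are due to Shavgulidze \cite{Shav} (see also \cite{MM}).
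Kosyak \cite{Kosyak} studied the irreducibility of the associated regular representations.
Our measures are a variant of Shavgulidze's in which the Schwarzian derivative is Gaussian.
This gains one derivative in the action of $G$, which is used in the proof of ergodicity.

\section{Supermomenta and Spectral Measures}\label{SetupSection}
\subsection{Groups of diffeomorphisms}
Write $H^k$ for the Sobolev space of real $2\pi$-periodic functions, $H^k_0$ for its subspace of mean zero, and $\Pi$ for the projection that subtracts the mean.
The pairing is normalized by
$$ \Pair{p}{\alpha} = \frac{1}{2\pi} \int_0^{2\pi} p\,\alpha \, dx, \qquad \Mean{p} = \Pair{p}{1}.$$
For an integer $k \geqslant 2$, the group $G^k$ consists of the maps $f$ with $f - \Id \in H^k$ and $f' > 0$.
We use the following standard facts \cite{IKT}.
The groups $G$ and $G^k$ are Polish, and $G$ is dense in $G^k$.
Composition $H^j \times G^k \to H^j$ is continuous for $0 \leqslant j \leqslant k$.
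For $w \in \A$, the map $\varphi \mapsto w \circ \varphi$ from $G^k$ to $H^k$ is smooth.
The rotation $x \mapsto x + \theta$ is denoted by $\rho_\theta$.

For $\alpha \in \A$, let $\alpha^f = (\alpha \circ f)/f'$.
The action (\ref{Action}) may be written
\begin{equation}\label{WeakAction}
\Pair{f \cdot p}{\alpha} = \Bigl\langle p + \frac{c}{12} \Sch{f}, \ \alpha^f \Bigr\rangle.
\end{equation}
If $f \in G^2$, then $\Sch{f} \in H^{-1}$, and $\alpha \mapsto \alpha^f$ is bounded on $H^1$.
Hence (\ref{WeakAction}) extends by continuity to an action of $G^2$ on $H^{-1}$.

The functions $\Pair{\cdot}{\alpha}$ generate a standard Borel structure on $\A'$.
By the Lusin--Souslin theorem \cite{Kechris}, the subspaces $\A$ and $H^k$ are Borel, and so are the orbits of $G$ in $\A'$ and of $G^k$ in $H^{-1}$.

\begin{example}\label{VacuumExample}
The constant $-c/24$ is called the \textit{vacuum} supermomentum.
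It is fixed by the subgroup $L \subset G$ that covers $\mathrm{PSL}_2(\R)$, with Lie algebra
$\mathfrak{l} = \mathrm{span}\{1, \cos x, \sin x\}$.
Hence the \textit{momentum} $(p + c/24)|_{\mathfrak{l}}$ of $p$ transforms under $L$ by the coadjoint representation.
\end{example}

\subsection{Unitary representations}
Let
$$ b(f,g) = -\frac{1}{48\pi} \int_0^{2\pi} \log (f' \circ g) \; d \log g' $$
denote the Bott cocycle.
It is defined on $G^2$, and satisfies
\begin{equation}\label{Cocycle}
b(f,g) + b(fg,h) = b(f,gh) + b(g,h), \qquad b(f, g\rho_\theta) = b(f,g).
\end{equation}
A \textit{unitary representation} with central charges $(c_1,c)$ is a pair of strongly continuous maps $U$ and $T$, from $G$ and $\A$ to the unitary group of a non-zero separable Hilbert space, such that
\begin{equation}\label{Relations}
\begin{gathered}
U(f)U(g) = e^{i c_1 b(f,g)} U(fg), \qquad T(\alpha)T(\beta) = T(\alpha + \beta), \\
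U(f)^{-1} T(\alpha) U(f) = e^{i \frac{c}{12} \Pair{\Sch{f}}{\alpha^f}} \, T(\alpha^f).
\end{gathered}
\end{equation}
As $\A$ is nuclear, the theorem of Minlos \cite{GV} provides a unique projection-valued measure $E$ on $\A'$ such that
$$ T(\alpha) = \int e^{i \Pair{p}{\alpha}} \, dE(p), \qquad \alpha \in \A.$$
This is the \textit{spectral measure}, and the Hamiltonian is $P = \int \Mean{p} \, dE(p)$.
By (\ref{WeakAction}) and (\ref{Relations}),
\begin{equation}\label{Covariance}
U(f) E(Z) U(f)^{-1} = E(f \cdot Z)
\end{equation}
for every Borel set $Z$.
In particular, the $E$-null sets are permuted by $G$.
If the representation is irreducible, then $E(Z)$ is $0$ or $1$ for every invariant Borel set $Z$.

\begin{example}\label{KoopmanExample}
Let $\nu$ be a non-zero $\sigma$-finite measure on $\A'$ that is quasi-invariant under $G$.
On $L^2(\nu)$, let $T(\alpha)$ be multiplication by $e^{i\Pair{p}{\alpha}}$, and let
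$$ (U(f)\Psi)(p) = \Bigl( \frac{d f_* \nu}{d\nu}(p) \Bigr)^{1/2} \Psi(f^{-1} \cdot p).$$
The Radon--Nikodym derivatives may be chosen jointly Borel.
Thus $U$ is a Borel homomorphism of Polish groups, and so is continuous \cite{Kechris}.
This is a unitary representation with central charges $(0,c)$, and its spectral measure has the same null sets as $\nu$.
\end{example}

\begin{example}
Suppose that $c = 0$.
The orbit of $\delta$ consists of the positive multiples of the evaluation functionals.
It is a two-dimensional manifold, and Example \ref{KoopmanExample} applies to any smooth positive density on it.
So the hypothesis $c \ne 0$ cannot be omitted from part 1 of the Theorem.
\end{example}

\section{Thin Sets of Supermomenta}\label{ThinSection}
Throughout this section, suppose that $c \ne 0$, and let $E$ be the spectral measure of a unitary representation.
For an integer $d \geqslant 3$, let
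$$ \|p\|_{-d} = \sup \{ |\Pair{p}{\alpha}| : \|\alpha\|_{C^d} \leqslant 1 \}.$$
Call a set $Z \subset \A'$ \textit{thin} if, for some $d$, it is bounded in this norm and has the following property:
for every $\kappa > 0$, it can be covered by $\exp O(\epsilon^{-\kappa})$ sets of diameter at most $\epsilon$, as $\epsilon \to 0$.

\begin{lemma}\label{ThinLemma}
Every compact subset of $\A$ is thin.
If $C \subset G$ is compact and $p \in \A'$, then $C \cdot p$ is thin.
\end{lemma}
\begin{proof}
On a compact subset of $\A$ the Fourier coefficients decrease rapidly, and uniformly so.
Hence, for small $\epsilon$, truncation at frequency $\epsilon^{-\kappa/2}$ changes an element by at most $\epsilon/4$ in $C^d$.
It suffices to specify each remaining coefficient to within a fixed power of $\epsilon$.
So the set is covered by $\exp O(\epsilon^{-\kappa})$ sets of $C^d$-diameter at most $\epsilon$, and the first claim follows.

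The same covering estimate holds for $C$.
Choose $d \geqslant 3$ so that $p$ has order at most $d-1$.
By (\ref{WeakAction}), the map $f \mapsto f \cdot p$ is Lipschitz on $C$, from the $C^d$-metric to $\|\cdot\|_{-d}$.
This proves the second claim.
\end{proof}

\begin{lemma}\label{SteinhausLemma}
If $E(Z) \ne 0$, then $(f \cdot Z) \cap Z \ne \emptyset$ for all $f$ in some neighbourhood of the identity in $G$.
\end{lemma}
\begin{proof}
Let $\Psi$ be a unit vector in the range of $E(Z)$.
If $(f \cdot Z) \cap Z$ is empty, then $U(f)\Psi$ is orthogonal to $\Psi$, by (\ref{Covariance}).
By continuity of $U$, this does not occur near the identity.
\end{proof}

\begin{propn}\label{ThinPropn}
If $Z$ is a thin Borel set, then $E(Z) = 0$.
\end{propn}
\begin{proof}
Suppose that $E(Z) \ne 0$.
Let $d$ be as in the definition of thinness, and let $W$ be the neighbourhood given by Lemma \ref{SteinhausLemma}.
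If $f = \Id + X$ with $\|X\|_{C^{d+1}} \leqslant 1/2$, then (\ref{WeakAction}) and Taylor's formula give
\begin{equation}\label{Linearization}
\Pair{f \cdot p - p}{\alpha} = \Pair{p}{X\alpha' - X'\alpha} + \frac{c}{12} \Pair{X'''}{\alpha}
+ O\bigl( \|X\|_{C^{d+1}}^2 \|\alpha\|_{C^{d+2}} \bigr),
\end{equation}
uniformly for $p \in Z$.

Let $\beta_0 = 0$, and let $\beta_1, \beta_2, \beta_3$ be smooth functions with compact support in $(-\pi,\pi)$ that are equal on $[-1,1]$ to $1$, $\xi$ and $\xi^3$, respectively.
For each word $a \in \{0,1,2,3\}^{\Z/n\Z}$, let
$$ f_a(x) = x + n^{-r} \sum_{j \in \Z} \beta_{a_j}(nx - 2\pi j).$$
Fix $r > 3d+2$ so large that all the $f_a$ belong to $W$ when $n$ is large.
For each $a$, choose $p_a, \tilde p_a \in Z$ with $f_a \cdot p_a = \tilde p_a$.

As $Z$ is thin, it can be partitioned into $e^{o(n)}$ cells of diameter at most $n^{-2r}$.
Sort the $4^n$ words according to the pair of cells containing $p_a$ and $\tilde p_a$.
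For large $n$, some class contains more than $3^n$ words.
Hence there is a position $j$ at which all four letters occur in that class.
For $0 \leqslant i \leqslant 3$, choose a word of the class with letter $i$ at position $j$, and denote the associated data by $f_i, p_i, \tilde p_i$.

Write $\xi = nx - 2\pi j$.
On the interval $|\xi| \leqslant 1$, the functions $X_i = f_i - \Id$ are
$$ X_0 = 0, \qquad X_1 = n^{-r}, \qquad X_2 = n^{-r}\xi, \qquad X_3 = n^{-r}\xi^3.$$
Fix a smooth function $\zeta$ with support in $(-1,1)$ and integral $1$, and let $\alpha_1, \alpha_2, \alpha_3 \in \A$ be the periodic extensions of
$$ \alpha_1 = 2\xi^3 \zeta(\xi), \qquad \alpha_2 = -3\xi^2 \zeta(\xi), \qquad \alpha_3 = \zeta(\xi).$$
Then $\sum X_i \alpha_i = 0$ and $\sum X_i' \alpha_i = 0$.
It follows that
\begin{equation}\label{Elimination}
\sum_{i=1}^3 (X_i \alpha_i' - X_i' \alpha_i) = 0, \qquad \sum_{i=1}^3 \Pair{X_i'''}{\alpha_i} = \frac{3}{\pi} \, n^{2-r}.
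\end{equation}

Apply (\ref{Linearization}) to $f_i$, $p_i$ and $\alpha_i$.
We have $\|X_i\|_{C^{d+1}} = O(n^{d+1-r})$ and $\|\alpha_i\|_{C^{d+2}} = O(n^{d+2})$, so the error term is $O(n^{3d+4-2r})$.
Within the same error, $p_i$ and $\tilde p_i$ may be replaced by $p_0$ and $\tilde p_0$.
Moreover $\Pair{\tilde p_0 - p_0}{\alpha_i} = 0$, because $f_0$ is the identity near the support of $\alpha_i$.
Summing over $i$ and using (\ref{Elimination}), we obtain
$$ c\, n^{2-r} = O(n^{3d+4-2r}).$$
This is false for large $n$, since $c \ne 0$ and $r > 3d+2$.
\end{proof}

\begin{theorem}\label{NoOrbitTheorem}
$E(\A) = 0$, and $E(G \cdot p) = 0$ for every $p \in \A'$.
None of these sets carries a non-zero $\sigma$-finite quasi-invariant measure.
\end{theorem}
\begin{proof}
Let $\nu$ be a finite measure with the same null sets as $E$.
Finite measures on Polish spaces are tight.
So if $\nu(\A) > 0$, then some compact subset of $\A$ has positive measure.
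If $\nu(G \cdot p) > 0$, transport the restriction of $\nu$ to $G$ by a Borel section of the orbit map.
Tightness then yields a compact set $C \subset G$ with $\nu(C \cdot p) > 0$.
Both conclusions contradict Lemma \ref{ThinLemma} and Proposition \ref{ThinPropn}.
The last claim follows from Example \ref{KoopmanExample}.
\end{proof}

\section{Supermomenta with Energy Bounded Below}\label{EnergySection}
For any $p \in \A'$, let
$$ e(p) = \inf_{f \in G} \Mean{f \cdot p} \quad \in [-\infty, \infty).$$
The infimum may be taken over a countable dense subset of $G$, and so $e$ is a Borel function.
In this section we determine the set on which $e$ is finite.

\subsection{Regularity}
For $f \in G$, let $u = (f' \circ f^{-1})^{1/2}$.
The functions so obtained are precisely the positive $u \in \A$ with $\Mean{u^{-2}} = 1$.
As $f''/f' = 2(uu') \circ f$, we have $\Mean{\Sch{f}} = -2\Mean{(u')^2}$.
Hence, by (\ref{Action}) and homogeneity, the energies on the orbit of $p$ are the numbers
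\begin{equation}\label{EnergyFormula}
\Mean{u^{-2}} \Bigl( \Pair{p}{u^2} + \frac{c}{6} \Mean{(u')^2} \Bigr), \qquad u \in \A, \quad u > 0.
\end{equation}

\begin{lemma}\label{RegularityLemma}
Let $p \in \A'$.
\begin{enumerate}
\item If $c < 0$, then $e(p) = -\infty$.
\item If $c > 0$, then the energy takes every value in $(e(p), \infty)$ on the orbit $G \cdot p$.
\item If $e(p) > -\infty$, then $p \in H^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $u = 2 + \sin(nx + \theta)$.
The factor $\Mean{u^{-2}}$ is independent of $n$ and $\theta$, and the average over $\theta$ of the second factor of (\ref{EnergyFormula}) is $\frac92 \Mean{p} + \frac{c}{12} n^2$.
This proves part 1, and also part 2, since $G$ is connected.

Now take $u = (1+\beta)^{1/2}$, where $\beta \in \A$ ranges over an $H^1$-ball about $0$ so small that $|\beta| \leqslant 1/2$.
Then $\Mean{(u')^2}$ is bounded, and $\Mean{u^{-2}}$ lies between $2/3$ and $2$.
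If $e(p)$ is finite, the linear functional $\Pair{p}{\beta}$ is therefore bounded below on the ball.
This proves part 3.
\end{proof}

\subsection{Hill operators}
For the rest of the section, suppose that $c > 0$.
Associate to $p \in H^{-1}$ the \textit{potential} $q = 6p/c$, and the quadratic form
$$ Q_q(u) = \Mean{(u')^2} + \Pair{q}{u^2}.$$
Here $u$ is real, locally of class $H^1$, and either periodic or antiperiodic.
The action of $G^2$ is transported to potentials.
For $f \in G^2$, let $f^*u = (f')^{-1/2}\, u \circ f$.
Then
\begin{equation}\label{FormCovariance}
Q_{f^{-1} \cdot q}(f^*u) = Q_q(u),
\end{equation}
and $f^*$ carries the solutions of $\psi'' = q\psi$ to the solutions for the potential $f^{-1} \cdot q$.
These identities are classical for smooth data, and they extend by continuity.
Let $\Pos$ denote the set of those $p \in H^{-1}$ for which $Q_q(u) \geqslant 0$ for all antiperiodic $u$.
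By (\ref{FormCovariance}), it is invariant under $G^2$.

\begin{propn}\label{PositivityPropn}
$e(p) > -\infty$ if and only if $p \in \Pos$.
In that case, $e(p) \geqslant -c/24$.
\end{propn}
\begin{proof}
If $p \in \Pos$, then
$$ 0 \leqslant Q_q\bigl(\cos \tfrac{x}{2}\bigr) + Q_q\bigl(\sin \tfrac{x}{2}\bigr) = \tfrac14 + \Mean{q}.$$
As $\Pos$ is invariant, it follows that $e(p) \geqslant -c/24$.

Suppose conversely that $e(p)$ is finite.
Then $p \in H^{-1}$, by Lemma \ref{RegularityLemma}.
By (\ref{EnergyFormula}) and density, there is a constant $C$ such that $Q_q(w) \geqslant -C/\Mean{w^{-2}}$ for all positive $w \in H^1$.
An antiperiodic $u$ has a zero $x_0$, and $u(x)^2 = O(|x - x_0|)$, so that $\Mean{u^{-2}} = \infty$.
Taking $w = |u| + \epsilon$ and letting $\epsilon \to 0$, we obtain $Q_q(u) = Q_q(|u|) \geqslant 0$.
\end{proof}

For $q \in H^{-1}$, the solutions of $\psi'' = q\psi$ in $H^1_{\mathrm{loc}}$ form a two-dimensional space.
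The two members of a basis have no common zero, and their Wronskian is a non-zero constant \cite{SS}.
In particular, the solutions determine $q$.
If $\psi_1\psi_2' - \psi_1'\psi_2 = 1$, then
\begin{equation}\label{Pruefer}
\psi_1 + i\psi_2 = (\vartheta')^{-1/2} e^{i\vartheta}
\end{equation}
for some $\vartheta \in H^2_{\mathrm{loc}}$ with $\vartheta' > 0$.
Between consecutive zeros of a solution, $\vartheta$ increases by $\pi$.

\begin{propn}\label{OrbitPropn}
$\Pos$ is the disjoint union of the orbits (\ref{Orbits}).
On an orbit of mass $M$, the function $e$ is equal to $M - c/24$.
Each orbit contains a smooth supermomentum.
\end{propn}
\begin{proof}
Let $p \in \Pos$.
An antiperiodic $u$ with $Q_q(u) = 0$ minimizes $Q_q$, and hence is a solution.
Suppose that a solution $\psi$ has consecutive zeros $x_0 < x_1 \leqslant x_0 + 2\pi$.
Let $u$ be the antiperiodic function equal to $\psi$ on $[x_0,x_1]$ and to $0$ on $[x_1, x_0+2\pi]$.
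Then $Q_q(u) = 0$, and so $u$ is a non-zero solution.
It cannot vanish on an interval, and therefore $x_1 = x_0 + 2\pi$.
This shows that
\begin{equation}\label{AngleBound}
\vartheta(x+2\pi) - \vartheta(x) \leqslant \pi, \qquad x \in \R,
\end{equation}
and that equality at $x_0$ produces an antiperiodic solution with zero set $x_0 + 2\pi\Z$.
Let
$$ y(x) = \psi_1(x)\psi_2(x+2\pi) - \psi_2(x)\psi_1(x+2\pi).$$
The monodromy has determinant $1$, so $y$ is periodic, and is a quadratic form in $\psi = (\psi_1,\psi_2)$.
By (\ref{Pruefer}), $y \geqslant 0$, and $y$ vanishes exactly where (\ref{AngleBound}) is an equality.

Suppose firstly that $y > 0$, or that all solutions are antiperiodic.
In the latter case, replace $y$ by $\psi_1^2 + \psi_2^2$.
In either case, $y = \psi^{\top} Y \psi$ is positive and periodic, for some symmetric matrix $Y$.
Choose $f \in G^2$ with $f'$ proportional to $y \circ f$.
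After replacing $q$ by $f^{-1} \cdot q$ and rescaling $Y$, we have $\psi^{\top} Y \psi = 1$.
The equations $\psi^{\top} Y \psi' = 0$ and $\det(\psi,\psi') = 1$ then give $\psi' = JY\psi$, where $J$ is the rotation through $\pi/2$.
As $JY$ is traceless, $\psi'' = -(\det Y)\psi$.
So $q$ is constant, and $q \geqslant -1/4$ by Proposition \ref{PositivityPropn}.
Thus $p \in \Orb_M$ for some $M \geqslant 0$.

In the remaining case, the antiperiodic solutions form a line.
After a rotation, we may take $\psi_2$ to be antiperiodic and positive on $(0,2\pi)$, with $\vartheta(2\pi n) = \pi n$ for all $n \in \Z$.
Then
$$ \psi_1(x+2\pi) = -\psi_1(x) - \kappa\psi_2(x), \qquad y = \kappa\psi_2^2,$$
for some $\kappa \ne 0$, and so $\kappa > 0$.
By rescaling the basis, we may suppose that $\kappa = 1$.
Hence $\vartheta(x+2\pi) = \Theta(\vartheta(x))$, where $\Theta$ is the lift, with $\Theta(0) = \pi$, of the action on directions of a matrix that does not depend on $q$.
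Let $\tilde q$ be a second such potential.
Then $f = \vartheta^{-1} \circ \tilde\vartheta$ belongs to $G^2$, and $f^*\psi = \tilde\psi$ by (\ref{Pruefer}), so that $\tilde q = f^{-1} \cdot q$.
This case therefore consists of a single orbit.

The form $Q_{-1/4}$ is non-negative on antiperiodic functions, with kernel spanned by $\cos\frac{x}{2}$ and $\sin\frac{x}{2}$.
Hence $\Orb_M \subset \Pos$ for all $M \geqslant 0$.
For the same reason, every potential $-1/4 + \kappa\delta$ with $\kappa > 0$ falls under the remaining case.
So that orbit is $\Orb_*$, and it is distinct from all the $\Orb_M$.
For small $a \ne 0$, the lowest antiperiodic eigenvalue $\lambda$ of $-\partial^2 + a\cos x$ is simple, because the double eigenvalue $1/4$ splits as $1/4 \pm a/2 + O(a^2)$.
The potential $a\cos x - \lambda$ then gives a smooth point of $\Orb_*$.

As $G$ is dense in $G^2$, the function $e$ is constant on $G^2$-orbits.
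For $M \geqslant 0$ and $f \in G$,
$$ \Mean{f^{-1} \cdot (M - c/24)} = \Mean{f^{-1} \cdot (-c/24)} + M \Mean{(f')^2} \geqslant M - c/24,$$
by Proposition \ref{PositivityPropn}, with equality for $f = \Id$.
This computes $e$ on $\Orb_M$, and shows that these orbits are distinct.
On $\Orb_*$, let $\kappa \to 0$ in $-1/4 + \kappa\delta$ to obtain $e = -c/24$.
\end{proof}

\section{Ergodic Measures on Groups of Diffeomorphisms}\label{MeasureSection}
Throughout this section, fix an integer $m \geqslant 1$, and write $k = m+3$ and $B = H^m_0$.
A subscript $0$ on a group denotes the subgroup fixing the point $0$.

\subsection{Schwarzian coordinates}
The following Lemma is a form of the known bijectivity of the Riccati map (see \cite{KT}).

\begin{lemma}
The map $\varphi \mapsto \Pi\,\Sch{\varphi}$ is a diffeomorphism from $G^k_0$ onto $B$.
\end{lemma}
\begin{proof}
The map $\varphi \mapsto r = \varphi''/\varphi'$ is a diffeomorphism onto $H^{m+1}_0$, and $\Sch{\varphi} = r' - r^2/2$.
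The equation $\Pi\,\Sch{\varphi} = v$ states that $(\varphi')^{-1/2}$ is a periodic eigenfunction of $-\partial^2 - v/2$.
This operator has exactly one positive eigenfunction, up to scale, namely its ground state.
So the map is bijective.

Its differential $\eta \mapsto \Pi(\eta' - r\eta)$ is a compact perturbation of the isomorphism $\partial : H^{m+1}_0 \to B$.
If $\eta' - r\eta$ is a constant $C$, then $(\eta/\varphi')' = C/\varphi'$.
This forces $C = 0$, and then $\eta = 0$, since $\eta$ has mean zero.
Hence the differential is invertible.
\end{proof}

Write $v \mapsto \varphi_v$ for the inverse map, and identify $G^k$ with $\R \times B$ via $\varphi = t + \varphi_v$.
For $w \in \A$, define a smooth map
$$ K_w : B \to H^{m+2}_0, \qquad K_w(v) = \Pi\bigl( (w \circ \varphi_v)\, (\varphi_v')^2 \bigr).$$
By the chain rule for the Schwarzian derivative, left multiplication by $f \in G_0$ is the diffeomorphism
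$\Phi_f = \Id + K_{\Sch{f}}$ of $B$.
Left multiplication by an arbitrary $f \in G$ is given by
\begin{equation}\label{LeftAction}
(t,v) \mapsto \bigl(f(t), \Phi_{f_t}(v)\bigr), \qquad f_t(x) = f(x+t) - f(t).
\end{equation}

\subsection{Gaussian measures}
Let $\omega \in \{0,1\}^\N$.
Put $\lambda_n = 1 + \omega_j$ if $n = 2^j$, and $\lambda_n = 1$ otherwise.
Let $(e_i)_{i \geqslant 1}$ be an enumeration of the functions
$$ \lambda_n n^{-m-1} \cos nx, \qquad \lambda_n n^{-m-1} \sin nx, \qquad n \geqslant 1.$$
Let $\mu = \mu_\omega$ be the law on $B$ of $v = \sum v_i e_i$, where the $v_i$ are independent standard normal variables.
Its Cameron--Martin space is $H^{m+1}_0$, with the inner product $(\cdot,\cdot)$ and norm $|\cdot|$ for which $(e_i)$ is orthonormal.
This inner product extends to a continuous pairing of $H^{m+2}_0$ with $B$.
The inclusions $H^{m+2}_0 \subset H^{m+1}_0 \subset B$ are both Hilbert--Schmidt.

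We use two results of Gaussian analysis.
The first is the change of variables formula of Kuo and Ramer \cite{Kuo}, \cite{Ramer}.
If $K : B \to H^{m+2}_0$ is of class $C^1$, and $\Phi = \Id + K$ is a diffeomorphism of $B$, then
\begin{equation}\label{ChangeOfVariables}
\int (g \circ \Phi)\, J \, d\mu = \int g \, d\mu, \qquad
J(v) = |\det(1 + DK(v))| \, e^{-(K(v),v) - |K(v)|^2/2}.
\end{equation}
The second concerns the adjoint of the gradient, $D^*Y = (Y,v) - \operatorname{tr} DY$.
It satisfies
\begin{equation}\label{DivergenceBound}
\int (D^*Y)^2 \, d\mu \leqslant \int \bigl( |Y|^2 + \|DY\|_{\mathrm{HS}}^2 \bigr) \, d\mu,
\end{equation}
where the Hilbert--Schmidt norm is taken on the Cameron--Martin space \cite[Section 5.8]{Bogachev}.

Let $\nu = \nu_\omega$ denote the measure $dt \times \mu_\omega$ on $G^k$.
Write $J_f$ for the Jacobian in (\ref{ChangeOfVariables}) of $\Phi_f$.
By (\ref{LeftAction}), $\nu$ is quasi-invariant under left multiplication by $G$, with the positive and jointly continuous Jacobian
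$$ J(f,\varphi) = f'(t) \, J_{f_t}(v).$$
Right multiplication by $\rho_\theta$ sends $(t,v)$ to $(t + \varphi_v(\theta), v \circ \rho_\theta)$, and so preserves $\nu$.
As $\nu$ has full support, it follows that
\begin{equation}\label{JacobianRules}
J(fg,\varphi) = J(f,g\varphi)\,J(g,\varphi), \qquad J(f,\varphi\rho_\theta) = J(f,\varphi)
\end{equation}
identically.

\begin{lemma}\label{RigidityLemma}
There is a Borel set $\Omega \subset G^k$, invariant under right multiplication by rotations, such that:
\begin{enumerate}
\item $\Omega$ has full $\nu_\omega$-measure, for every $\omega$;
\item if $\varphi \in \Omega$, $h \in G$ and $\varphi h \in \Omega$, then $h$ is a rotation.
\end{enumerate}
\end{lemma}
\begin{proof}
For a continuous function $g$, let
$$ \ell(g,x) = \limsup_{y,z \to x, \ y \ne z} \frac{|g(y) - g(z)|}{\sqrt{2|y-z|\log(1/|y-z|)}}.$$
This is unchanged by adding to $g$ a function of H\"older class $C^{3/4}$.
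Let $\Omega$ consist of those $\varphi$ for which $\Sch{\varphi}$ is of class $C^m$ and $\ell(\Sch{\varphi}^{(m)},x) = \sqrt\pi$ for all $x$.
The last condition can be tested on rational intervals, and so $\Omega$ is Borel.

If $\omega = 0$, then $v^{(m)}/\sqrt\pi$ has the law of a Brownian bridge minus its mean.
Part 1 then follows from L\'evy's modulus of continuity \cite{MP}, applied to each rational interval.
For general $\omega$, the series for $v^{(m)}$ is altered only at the frequencies $2^j$, by terms that are almost surely $O(j2^{-j})$.
Their sum is of class $C^{3/4}$, and so part 1 holds for all $\omega$.

Finally, $\Sch{\varphi h}^{(m)}$ differs from $(h')^{m+2}\, \Sch{\varphi}^{(m)} \circ h$ by a function of class $C^1$.
If both $\varphi$ and $\varphi h$ lie in $\Omega$, it follows that $(h')^{m+5/2} = 1$.
\end{proof}

\subsection{Ergodicity}
The proof below approximates a constant vector field on $B$ by averages of vector fields of the $G$-action.
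The estimate involved is of the same kind as the commutator estimates of DiPerna--Lions theory on Wiener space \cite{AF}.

\begin{propn}\label{ErgodicPropn}
Every $F \in L^\infty(\nu)$ that is invariant under left multiplication by $G$ is constant.
\end{propn}
\begin{proof}
The rotations translate $t$, so $F$ is a function of $v$ alone.
Let $f \in G_0$.
By (\ref{LeftAction}), $F \circ \Phi_{f_t} = F$ for almost every $t$.
As $t \to 0$, the probability densities $J_{f_t}$ converge pointwise to $J_f$, and hence in $L^1(\mu)$.
Therefore
\begin{equation}\label{Invariance}
\int F \, (g \circ \Phi_f)\, J_f \, d\mu = \int F g \, d\mu
\end{equation}
for all bounded continuous $g$ and all $f \in G_0$.

Fix a basis vector $h = e_i$ and a point $v^0 \in B$.
For $y \in B$, let
$$ w_y = \bigl( (h + a_y)(\varphi_y')^{-2} \bigr) \circ \varphi_y^{-1}, \qquad
a_y = -\Mean{h/\varphi_y'} \big/ \Mean{1/\varphi_y'}.$$
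Then $y \mapsto w_y$ is continuous from $B$ to $H^{m+2}_0$.
If $y$ is a trigonometric polynomial, then $w_y$ is smooth and $K_{w_y}(y) = h$.

Choose a ball $O$ about $v^0$, of radius $2R$, on which $w_v$ is bounded in $H^{m+2}$, the map $v \mapsto \varphi_v$ and its differential are bounded, and $\varphi_v'$ is bounded away from zero.
Writing $\dot\varphi$ for the variation of $\varphi = \varphi_v$, the variation of $K_w(v)$ is
$$ \Pi\bigl( (w' \circ \varphi)(\varphi')^2 \dot\varphi + 2 (w \circ \varphi)\varphi'\dot\varphi' \bigr).$$
Hence
\begin{equation}\label{DerivativeBound}
\|DK_w(v)\|_{B \to H^l} \leqslant C\|w\|_{H^{l+1}}, \qquad v \in O, \quad l = m+1,\ m+2.
\end{equation}
Call $g$ a \textit{test function} if it is smooth, is bounded together with its differential, and vanishes outside the ball of radius $R$ about $v^0$.

Let $w \in \A$ have mean zero, and choose $X \in \A$ with $X''' = w$ and $X(0) = 0$.
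Put $f = \Id + \tau X$ in (\ref{Invariance}), so that $\Sch{f} = \tau w + O(\tau^2)$.
For a test function $g$ and small $\tau$, the integrand vanishes outside $O$.
By (\ref{DerivativeBound}) with $l = m+2$, we may differentiate at $\tau = 0$ under the integral sign.
This gives
\begin{equation}\label{Infinitesimal}
\int F \, D^*(gK_w) \, d\mu = 0.
\end{equation}

We show that (\ref{Infinitesimal}) remains true when $K_w$ is replaced by $h$.
For a trigonometric polynomial $y$, let $K^y = K_{w_y}$ if $y \in O$, and let $K^y = 0$ otherwise.
By (\ref{DerivativeBound}) with $l = m+1$, there is a constant $C'$ such that
\begin{equation}\label{Lipschitz}
\|DK^y(v)\|_{\mathrm{HS}} \leqslant C', \qquad |K^y(v) - h| \leqslant C'\|v - y\|_B,
\end{equation}
for all such $y$ and all $v$ in the support of $g$.
The second inequality is the mean value inequality if $y \in O$, and follows from $\|v-y\|_B \geqslant R$ otherwise.

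Let $v^{[N]} = \sum_{j \leqslant N} v_j e_j$, and let $\sigma_N^2 = \int \|v - v^{[N]}\|_B^2 \, d\mu$, so that $\sigma_N \to 0$.
With $z_1, \dots, z_N$ independent standard normal variables, define
$$ Y_N(v) = \Ex\, K^y(v), \qquad y = v^{[N]} + \sigma_N \sum_{j \leqslant N} z_j e_j.$$
Equivalently, $Y_N(v) = \int \gamma(y - v^{[N]}) K^y(v) \, dy$ for a Gaussian density $\gamma$ in $N$ variables.
Only a bounded set of $y$ contributes, and on it $w_y$ is bounded in $\A$.
As $g(v)\gamma(y - v^{[N]})$ is a test function, (\ref{Infinitesimal}) and Fubini's theorem give
\begin{equation}\label{Averaged}
\int F \, D^*(gY_N) \, d\mu = 0.
\end{equation}

By (\ref{Lipschitz}), and since $\sum \|e_j\|_B^2$ is finite,
\begin{equation}\label{Variance}
\int_{\operatorname{supp} g} \Ex\, |K^y(v) - h|^2 \, d\mu(v) = O(\sigma_N^2).
\end{equation}
In particular, $gY_N \to gh$ in $L^2(\mu)$.
Differentiation of the Gaussian density gives
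$$ DY_N(v)\,e_j = \Ex\, DK^y(v)\,e_j + \sigma_N^{-1}\, \Ex\bigl[ z_j (K^y(v) - h) \bigr],$$
where the last term is present only for $j \leqslant N$.
By Bessel's inequality, the last terms form an operator whose squared Hilbert--Schmidt norm is at most $\sigma_N^{-2}\,\Ex|K^y(v) - h|^2$.
So (\ref{Lipschitz}), (\ref{Variance}) and (\ref{DivergenceBound}) show that $D^*(gY_N)$ is bounded in $L^2(\mu)$.
By integration by parts, it converges to $D^*(gh)$ when paired with smooth cylindrical functions, and hence it converges weakly.
Thus (\ref{Averaged}) yields
$$ \int F \, \Bigl( v_i\, g - \frac{\partial g}{\partial v_i} \Bigr) \, d\mu = 0 $$
for every test function $g$.

In other words, the weak derivative of $F$ along $e_i$ vanishes near $v^0$.
Countably many such neighbourhoods cover $B$.
By Fubini's theorem, $F$ is therefore constant on almost every line parallel to $e_i$.
As this holds for every $i$, Kolmogorov's zero-one law shows that $F$ is constant.
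\end{proof}

\section{Irreducible Representations}\label{RepSection}
Throughout this section, fix central charges $c_1 \in \R$ and $c \ne 0$.
We firstly describe the spectral measures of all irreducible representations of positive energy.
We then attach irreducible representations to every smooth supermomentum, and interpret the result in terms of mass and spin.

\subsection{The spectrum of a representation of positive energy}
\begin{theorem}\label{EnergyTheorem}
Suppose that $(U,T)$ has positive energy.
\begin{enumerate}
\item Then $c > 0$, the spectral measure is concentrated on $\Pos \subset H^{-1}$, and $P \geqslant -c/24$.
\item The spectrum of $P$ is purely absolutely continuous.
\item If the representation is irreducible, then the spectral measure is concentrated on exactly one of the orbits (\ref{Orbits}).
The spectrum of $P$ is $[M - c/24, \infty)$, where $M$ is the mass of that orbit.
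\end{enumerate}
\end{theorem}
\begin{proof}
Let $\nu$ be a finite measure with the same null sets as $E$, and let $\Gamma \subset G$ be countable and dense.
If $P \geqslant -C$, then by (\ref{Covariance}) almost every $p$ satisfies $\Mean{f \cdot p} \geqslant -C$ for all $f \in \Gamma$.
Hence $e(p) \geqslant -C$ almost everywhere.
Part 1 follows from Lemma \ref{RegularityLemma} and Proposition \ref{PositivityPropn}.

Suppose that $p \in \Pos$ has zero momentum, in the sense of Example \ref{VacuumExample}.
The squares of $\cos\frac{x}{2}$ and $\sin\frac{x}{2}$ lie in $\mathfrak{l}$, and so $Q_q$ vanishes on both functions.
They are therefore solutions, and $p$ is the vacuum.
This point is $\nu$-null, by Theorem \ref{NoOrbitTheorem}.
Thus, for almost every $p$, the function $f \mapsto \Mean{f \cdot p}$ is a non-constant real-analytic function on $L$.

Let $I \subset \R$ be a Borel set of Lebesgue measure zero.
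Its preimage under such a function has Haar measure zero.
By Fubini's theorem, there is an $f \in L$ for which $\{p : \Mean{f \cdot p} \in I\}$ is $\nu$-null.
Then $\{p : \Mean{p} \in I\}$ is $\nu$-null also, which proves part 2.

Suppose now that the representation is irreducible.
The invariant Borel function $e$ is then constant almost everywhere.
By Proposition \ref{OrbitPropn}, each of its level sets in $\Pos$ consists of at most two orbits, and so one orbit $\Orb$ has full measure.
Clearly $P \geqslant M - c/24$.
Let $I$ be a non-empty open interval in $(M - c/24, \infty)$.
By part 2 of Lemma \ref{RegularityLemma}, the sets $\{p : \Mean{f \cdot p} \in I\}$, $f \in \Gamma$, cover $\Orb$.
So $\{p : \Mean{p} \in I\}$ is not null, and $I$ meets the spectrum of $P$.
\end{proof}

In particular, no representation of positive energy with $c \ne 0$ has a ground state, even if it is concentrated on the orbit $\Orb_0$ of the vacuum.

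\subsection{Construction of representations}
Retain the notation of Section \ref{MeasureSection}.
Let $p \in \A$, $s \in \R$ and $\omega \in \{0,1\}^\N$, and let
$$ R_p = \{ \theta \in \R : p \circ \rho_\theta = p \} \supset 2\pi\Z.$$
Let $\mathcal{H}$ be the Hilbert space of Borel functions $\Psi : G^k \to \mathbb{C}$ such that
$$ \Psi(\varphi\rho_\theta) = e^{-is\theta}\,\Psi(\varphi) \quad (\theta \in R_p), \qquad
\|\Psi\|^2 = \int_{G^k/2\pi\Z} |\Psi|^2 \, d\nu_\omega < \infty.$$
Define
\begin{equation}\label{Model}
\begin{aligned}
(T(\alpha)\Psi)(\varphi) &= e^{i\Pair{\varphi \cdot p}{\alpha}} \, \Psi(\varphi), \\
(U(f)\Psi)(f\varphi) &= e^{ic_1 b(f,\varphi)} \, J(f,\varphi)^{-1/2} \, \Psi(\varphi).
\end{aligned}
\end{equation}
By (\ref{WeakAction}), (\ref{Cocycle}) and (\ref{JacobianRules}), these are unitary operators on $\mathcal{H}$ that satisfy (\ref{Relations}).
The continuous functions are dense in $\mathcal{H}$, as is seen by averaging over the compact group $R_p/2\pi\Z$.
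For continuous $\Psi$, the functions $U(f)\Psi$ and $T(\alpha)\Psi$ are pointwise continuous in $f$ and $\alpha$, and have constant norm.
Hence $U$ and $T$ are strongly continuous.

Denote this representation by $\pi_{p,s,\omega}$.
Its spectral measure has the same null sets as the image of $\nu_\omega$ under $\varphi \mapsto \varphi \cdot p$, and so is concentrated on $G^k \cdot p \subset H^m$.
When $c > 0$ and $p = M - c/24$ with $M > 0$, the formulae (\ref{Model}) are those of the induced representation of mass $M$ and spin $s$ proposed in \cite{BO}, except that the wave functions are defined on $G^k$ rather than on $G$.

\begin{theorem}\label{ConstructionTheorem}
Let $p \in \A$.
\begin{enumerate}
\item Every $\pi_{p,s,\omega}$ is irreducible.
\item $\pi_{p,s,\omega}$ and $\pi_{p,s',\omega'}$ are equivalent if and only if $e^{is\theta} = e^{is'\theta}$ for all $\theta \in R_p$, and $\omega_j = \omega'_j$ for all but finitely many $j$.
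\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $\varphi, \tilde\varphi \in \Omega$ and $\varphi \cdot p = \tilde\varphi \cdot p$.
Then $h = \varphi^{-1}\tilde\varphi$ is of class $C^3$, and satisfies
$$ \frac{c}{12}\Sch{h} = (h')^2 \, p \circ h - p.$$
As $c \ne 0$ and $p$ is smooth, this differential equation shows that $h$ is smooth.
By Lemma \ref{RigidityLemma}, $h = \rho_\theta$ for some $\theta \in R_p$.

Thus countably many of the functions $e^{i\Pair{\varphi \cdot p}{\alpha}}$ separate the points of the standard Borel space $\Omega/R_p$.
The operators $T(\alpha)$ therefore generate the von Neumann algebra $L^\infty(\Omega/R_p)$.
A Borel section identifies $\mathcal{H}$ with $L^2(\Omega/R_p)$, and so this algebra is maximal abelian.
Hence an operator that commutes with the representation is multiplication by a $G$-invariant function.
It is a scalar, by Proposition \ref{ErgodicPropn}, and part 1 is proven.

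Equivalent representations have spectral measures with the same null sets.
By the injectivity just established, the images of $\nu_\omega$ and $\nu_{\omega'}$ in $\Omega/R_p$ are then equivalent.
Both measures are $R_p$-invariant, so they are themselves equivalent.
By Kakutani's theorem on product measures, this occurs precisely when $\omega$ and $\omega'$ differ in finitely many places.
In that case, multiplication by the square root of the relative density identifies $\pi_{p,s',\omega'}$ with $\pi_{p,s',\omega}$.

It remains to compare $\pi_{p,s,\omega}$ with $\pi_{p,s',\omega}$.
A unitary intertwiner commutes with $L^\infty(\Omega/R_p)$.
So it is multiplication by a function $F$ of modulus one, with
$$ F(\varphi\rho_\theta) = e^{i(s-s')\theta} F(\varphi), \qquad \theta \in R_p.$$
As it intertwines the operators $U(f)$, the function $F$ is $G$-invariant, and hence constant.
So the two characters of $R_p$ agree.
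Conversely, the representation depends on $s$ only through this character.
\end{proof}

\subsection{Mass and spin}
\begin{corollary}
Suppose that $c > 0$.
The orbits (\ref{Orbits}) are precisely the $G^2$-orbits that support an irreducible representation of positive energy.
Each of them supports a continuum of pairwise inequivalent ones.
\end{corollary}
\begin{proof}
No other orbit occurs, by Theorem \ref{EnergyTheorem}.
By Proposition \ref{OrbitPropn}, each orbit (\ref{Orbits}) contains a smooth $p$, and the energy is at least $-c/24$ on $G^k \cdot p$.
The claim follows from Theorem \ref{ConstructionTheorem}.
\end{proof}

\begin{corollary}
Suppose that $c > 0$, and let $p = M - c/24$ with $M \geqslant 0$.
Representations $\pi_{p,s,\omega}$ of different spins $s \in \R$ are inequivalent.
For a fixed spin, no Borel function of $\omega$ with values in a Polish space is a complete invariant of $\pi_{p,s,\omega}$.
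\end{corollary}
\begin{proof}
The first claim holds because $R_p = \R$.
By Theorem \ref{ConstructionTheorem}, an invariant is unchanged when finitely many terms of $\omega$ are altered.
If it is Borel, then it is almost surely constant for the uniform product measure on $\{0,1\}^\N$, by the zero-one law.
But each equivalence class is countable, and so has measure zero.
\end{proof}

Thus the mass is defined for every irreducible representation of positive energy, and it determines the energy spectrum.
Mass and spin do not determine the representation, and no countable list of further Borel real invariants does so.

\end{document}
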